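\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}
\usepackage{hyperref}

\newcommand{\Adm}{\mathcal{A}dm}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\barH}{\overline{\cH}}
\newcommand{\barM}{\overline{\cM}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Qmod}{Qmod}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{$d$-elliptic loci in genus 2 and 3 via periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lian's formulas for the Chow classes of the $d$-elliptic loci in $\barM_2$ and $\barM_3$, and hence of their quasimodularity. In both genera, two intersection numbers come from a single count of torsion points, made once with and once without weights. This settles genus 2. In genus 3, the remaining equations come from the divisor of curves with an elliptic tail, where all multiplicities are equal to 1.
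\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $g\ge2$ and $d\ge1$. Let $\cH_{g/1,d}$ be the Hurwitz stack of simply branched maps of degree $d$ from a smooth genus $g$ curve to a varying smooth genus 1 curve, with the $2g-2$ branch points ordered. Its compactification $\Adm_{g/1,d}$ by admissible covers carries source and target morphisms
\begin{equation*}
\barM_g\xleftarrow{\ \pi_{g/1,d}\ }\Adm_{g/1,d}\xrightarrow{\ \phi_{g/1,d}\ }\barM_{1,2g-2}.
\end{equation*}
The \emph{$d$-elliptic class} is $[\pi_{g/1,d}]=(\pi_{g/1,d})_*(1)\in A^{g-1}(\barM_g)$. Write $\Qmod$ for the ring of quasimodular forms, and put $\sigma_k(d)=\sum_{a\mid d}a^k$. We give new proofs of the following three theorems of Lian.

\begin{thm}[\cite{lian}]\label{thm_qmod}
If $g=2$ or $g=3$, then $\sum_{d\ge1}[\pi_{g/1,d}]q^d$ lies in $A^{g-1}(\barM_g)\otimes\Qmod$.
\end{thm}

This is a consequence of explicit formulas, in which $\sigma_k$ stands for $\sigma_k(d)$.

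\begin{thm}[\cite{lian}]\label{thm_g2}
In $A^1(\barM_2)$,
\begin{equation*}
[\pi_{2/1,d}]=(2\sigma_3-2d\sigma_1)\delta_0+(4\sigma_3-4\sigma_1)\delta_1.
\end{equation*}
\end{thm}

\begin{thm}[\cite{lian}, corrected version]\label{thm_g3}
In $A^2(\barM_3)$,
\begin{align*}
[\pi_{3/1,d}]={}&\left((-4464d^2+2880d-360)\sigma_1+(4092d-2400)\sigma_3+252\sigma_5\right)\lambda^2\\
&+\left((864d^2-288d+36)\sigma_1+(-852d+240)\sigma_3\right)\lambda\delta_0\\
&+\left((1440d^2+864d-24)\sigma_1+(-1320d-960)\sigma_3\right)\lambda\delta_1\\
&+\left(-36d^2\sigma_1+36d\sigma_3\right)\delta_0^2\\
&+\left((-144d^2-120d+12)\sigma_1+(132d+120)\sigma_3\right)\delta_0\delta_1\\
&+\left((-144d^2-288d+60)\sigma_1+(132d+240)\sigma_3\right)\delta_1^2\\
&+\left((144d^2-288d+36)\sigma_1+(-132d+240)\sigma_3\right)\kappa_2.
\end{align*}
\end{thm}

The case $d=2$ was first studied by Faber--Pagani \cite{fpagani}. For general $d$, the only earlier proof of Theorem \ref{thm_g3} known to us is Lian's. He sorts admissible covers into four topological types in genus 2 and seven in genus 3, and finds multiplicities in the local rings of $\Adm_{g/1,d}$, which can be singular. His argument also requires classes of auxiliary Hurwitz loci on $\barM_{1,2}$, $\barM_{1,3}$ and $\barM_{2,1}$, the class of the genus 2 covers of a fixed elliptic curve, and a count of pencils by limit linear series.

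Our proof needs neither the local rings nor any of the auxiliary loci. We regard a cover as a rank 2 sublattice in the homology of its source, so that the $d$-elliptic locus is locally cut out by $g-1$ periods. There are then three steps.
\begin{itemize}
\item On the family of nodal curves $C/(x\sim y)$, with $C$ fixed, the equations say that $x-y$ is torsion. Counting torsion points gives one intersection number (\S\ref{torsion}).
\item The Hodge bundle of the target is a subbundle of that of the source. It follows that the degree of $\lambda^{2g-2}$ on the $d$-elliptic locus is the \emph{same} count, with weights given by the Picard--Lefschetz formula (\S\ref{weights}). This completes genus 2.
\item In genus 3, we restrict to $\barM_{2,1}\times\barM_{1,1}$ and forget either the elliptic tail or its point of attachment. This produces two divisors, both known from genus 2, and they give the five remaining equations (\S\ref{genus3}).
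\end{itemize}
The second step is the main new point. It supplies the one equation that the other two miss, which is why the only genus 2 class needed in genus 3 is that of Theorem \ref{thm_g2}.

Several ingredients come from earlier work. The test surface $C\times C$ and the restriction to $\barM_{2,1}\times\barM_{1,1}$ are both used in \cite{lian}, and the three types in our Lemma \ref{classification} are his types $(\Delta_1,\Delta_{1,2})$, $(\Delta_1,\Delta_{1,3})$ and $(\Delta_{11},\Delta_{1,4})$. Counting torsion differences by the map $C\times C\to J(C)$ is a standard device; compare \cite{tarasca}. The description of elliptic subcovers by period relations is classical, and in genus 2 it leads to the Humbert surfaces of square discriminant, whose classes on $\cA_2$ were found by van der Geer \cite{vdg}. Greer--Lian \cite{gl} relate $d$-elliptic loci in all genera to Noether--Lefschetz cycles on $\cA_g$. The splitting of the Hodge bundle along these cycles is used by Iribar L\'opez \cite{il}, in whose formula for their tautological projections $\sigma_{2g-1}(d)$ already appears. Their modularity in the cohomology of $\cA_g$ was recently proved by Garc\'ia--Greer--Iribar L\'opez \cite{ggi}, by Yao \cite{yao}, and, as reported in \cite{ggi}, by Cheek--Tamura--Xia. These results on $\cA_g$ do not determine the boundary terms above, and we do not use them.

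We recall standard facts in \S\ref{prelim} and carry out the first two steps in \S\ref{aux}. Theorem \ref{thm_g2} is proved in \S\ref{genus2}, and Theorem \ref{thm_g3} in \S\ref{genus3}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
The ground field is $\bC$, moduli spaces are stacks, and Chow groups have rational coefficients. We write $\Delta_i$ for a boundary divisor and $\delta_i$ for its stack class. The Hodge bundle is $\bE$, with $\lambda_i=c_i(\bE)$ and $\lambda=\lambda_1$. The $\kappa$ classes are those of Arbarello--Cornalba. Sums over $ab=d$ or $d_1+d_2=d$ run over positive integers.

\subsection{Intersection numbers on moduli spaces of curves}\label{numbers}
We use the usual formulas for pulling back tautological classes by gluing and forgetful maps \cite[Ch.~XVII]{acg}, and the following facts from \cite{mumford,faber}.
\begin{itemize}
\item We have $c(\bE)c(\bE^\vee)=1$. On $\barM_2$ and $\barM_3$, we have $\kappa_1=12\lambda-\delta_0-\delta_1$.
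\item On $\barM_{1,1}$, we have $\psi=\lambda$, $\delta_0=12\lambda$ and $\int\lambda=1/24$.
\item On $\barM_2$, the classes $\lambda,\delta_0$ form a basis of $A^1$, with $10\lambda=\delta_0+2\delta_1$ and $\int\lambda^3=1/2880$. On $\barM_{2,1}$, the classes $\lambda$, $\delta_0$ and $\eta=\delta_1-\psi$ form a basis of $A^1$.
\item On $\barM_3$, the seven monomials of Theorem \ref{thm_g3} span $A^2$, and $\int\lambda^6=1/90720$.
\end{itemize}

Let $\iota:\barM_{g-1,2}\to\barM_g$ be the gluing map. Let $\rho$ be the forgetful map from $\barM_{g-1,2}$ to $\barM_{1,1}$ if $g=2$, and to $\barM_2$ if $g=3$. The base of $\rho$ has dimension $2g-3$, and $\iota^*\lambda=\rho^*\lambda$. Let $S_g$ be the fiber of $\rho$ over a very general curve $C$, so that $S_2=C$ and $S_3=C\times C$. Through $\iota$, it parametrizes the curves $C/(x\sim y)$; for $x=y$, this means $C$ with a nodal rational tail. A cycle $D$ of dimension $2g-3$ on $\barM_{g-1,2}$ satisfies
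\begin{equation}\label{fiber_degree}
D\cdot S_g=N_g\int_D\lambda^{2g-3},\qquad N_2=24,\quad N_3=2880.
\end{equation}
On $S_g$ we have $\lambda=0$ and $\iota^*\delta_0=-\psi_x-\psi_y$. In particular, $\int_{S_2}\delta_0=-2$.

Let $\xi:\barM_{2,1}\times\barM_{1,1}\to\barM_3$ be the other gluing map, let $\ell$ be the class $\lambda$ of the second factor, and let $u:\barM_{2,1}\to\barM_2$ forget the marking. For $\zeta\in A^2(\barM_3)$, write $\xi^*\zeta=\zeta_0+\zeta_1\ell$, with $\zeta_0,\zeta_1$ pulled back from $\barM_{2,1}$.

\begin{lem}\label{table}
We have the following values.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc}
$\zeta$ & $\zeta_1$ & $u_*\zeta_0$ & $\int_{S_3}\zeta$ & $181440\int\lambda^4\zeta$\\ \hline
$\lambda^2$ & $2\lambda$ & $0$ & $0$ & $2$\\
$\lambda\delta_0$ & $12\lambda+\delta_0$ & $0$ & $0$ & $0$\\
$\lambda\delta_1$ & $-\lambda+\eta$ & $-2\lambda$ & $0$ & $0$\\
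$\delta_0^2$ & $24\delta_0$ & $0$ & $16$ & $0$\\
$\delta_0\delta_1$ & $-\delta_0+12\eta$ & $-2\delta_0$ & $0$ & $0$\\
$\delta_1^2$ & $-2\eta$ & $-13\lambda+\frac32\delta_0$ & $-2$ & $-21$\\
$\kappa_2$ & $0$ & $7\lambda-\frac12\delta_0$ & $2$ & $41$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
The pullbacks of $\lambda,\delta_0,\delta_1,\kappa_2$ by $\xi$ are $\lambda+\ell$, $\delta_0+12\ell$, $\eta-\ell$ and $u^*\kappa_2+\psi^2$. Together with $u_*\psi=2$ and $u_*\psi^2=\kappa_1$, this gives the first two columns.

On $S_3$, the class $\delta_1$ is the diagonal $\Gamma$, and $\kappa_2=\psi_y^2$. Each of $\psi_x,\psi_y$ is the sum of $\Gamma$ and the canonical class of a factor. Thus $\Gamma^2=-2$, $\Gamma\psi_x=\Gamma\psi_y=0$, $\psi_x^2=\psi_y^2=2$ and $\psi_x\psi_y=6$, which gives the third column.

Since $\iota^*\lambda^4=0$ and $\xi^*\lambda^4=4\lambda^3\ell$, only the last entry of the fourth column needs comment. The $\lambda_g$ formula \cite{fp} reads $\int_{\barM_{g,n}}\lambda_g\prod\psi_i^{k_i}=\binom{2g-3+n}{k_1,\ldots,k_n}b_g$, with $b_2=7/5760$ and $b_3=31/967680$. Using $\lambda^4=8\lambda\lambda_3$ and $\lambda_3\delta_0=0$, we get
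\begin{equation*}
\int\lambda^4\kappa_2=\frac23\int\lambda_3\kappa_2(\kappa_1+\delta_1)=\frac23\left((10-1)b_3+\frac{b_2}{24}\right)=\frac{41}{181440}.\qedhere
\end{equation*}
\end{proof}

\subsection{Admissible covers}\label{admissible}
In an admissible cover $\widetilde X\to Y$, the nodes of $\widetilde X$ are exactly the points over the nodes of $Y$. The two branches at such a node map to the two branches below it with the same ramification index. The stack $\Adm_{g/1,d}$ contains $\cH_{g/1,d}$ as a dense open substack, and $\phi_{g/1,d}$ is proper with finite fibers \cite{hm,acv}.

Let $\barH$ be the normalization of $\Adm_{g/1,d}$, with source and target maps $\pi$ and $\phi$. Define integers $k_D,m_D\ge0$, indexed by the boundary divisors $D$ of $\barH$, by the equalities of divisors
\begin{equation*}
\pi^*\Delta_0=\sum_Dk_DD,\qquad \phi^*\Delta_0=\sum_Dm_DD.
\end{equation*}

\subsection{Periods}\label{periods}
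Let $U$ be a small base of the universal deformation of a stable curve $X$. A symplectic basis $\alpha_i,\beta_i$ of the homology of a smooth fiber determines differentials $\omega_i$ with $\int_{\alpha_j}\omega_i=\delta_{ij}$, and a period matrix $\Omega_{ij}=\int_{\beta_j}\omega_i$. We need two classical facts, for which see \cite{yamada,hn}.

\begin{enumerate}
\item[(P1)] Suppose $X$ is of compact type. Then $\Omega$ is holomorphic on $U$. Up to nonzero constants, the differential of $\Omega_{ij}$ along the equisingular stratum of $X$ is the quadratic differential $\omega_i\omega_j$, and its derivative in the plumbing parameter of a node with branches $p,p'$ is $\omega_i(p)\omega_j(p')+\omega_i(p')\omega_j(p)$.
\item[(P2)] Suppose $X=C/(x\sim y)$. Take $\alpha_1$ to be the vanishing cycle of the non-separating node, and identify the span of the $\alpha_i,\beta_i$ with $i\ge2$ with $H_1(C,\bZ)$. For each cycle $\gamma$, the vector $\Pi(\gamma)=(\int_\gamma\omega_i)_{i\ge2}$ is holomorphic on $U$. At $X$, it satisfies $\bC^{g-1}/\Pi(H_1(C,\bZ))=J(C)$, and $\Pi(\beta_1)$ represents the point $x-y$.
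\end{enumerate}
Statement (P1) describes the codifferential of the period map on $\operatorname{Sym}^2H^0(\omega_X)$, which does not depend on a basis. It therefore holds for \emph{real} symplectic bases as well.

\subsection{Quasimodular forms}\label{qmod}
The ring $\Qmod=\bC[E_2,E_4,E_6]$ is stable under $q\frac{d}{dq}$. It therefore contains $\sum_d d^j\sigma_k(d)q^d$ for all $j\ge0$ and $k=1,3,5$, and so Theorems \ref{thm_g2} and \ref{thm_g3} imply Theorem \ref{thm_qmod}. Put $c_k=\sum_{d_1+d_2=d}\sigma_k(d_1)\sigma_1(d_2)$. We will use the identities \cite{ramanujan}
\begin{equation}\label{convolution}
12c_1=5\sigma_3+(1-6d)\sigma_1,\qquad 240c_3=21\sigma_5+(10-30d)\sigma_3-\sigma_1.
\end{equation}

\section{Auxiliary computations}\label{aux}

Throughout this section, $g$ is 2 or 3.

\subsection{Covers as sublattices}\label{lattices}
Let $X$ be of compact type. We identify $H_1(X,\bZ)$ with $H^1(X,\bZ)$ by Poincar\'e duality.

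\begin{defn}
A \emph{$d$-lattice} on $X$ is a rank 2 subgroup $L\subset H_1(X,\bZ)$, not necessarily saturated, which has a basis with intersection number $d$, and whose period vectors span a complex line.
\end{defn}

If $f:X\to E$ is a map of degree $d$ to a smooth genus 1 curve, then $f^*H^1(E,\bZ)$ is a $d$-lattice. Conversely, a $d$-lattice gives a homomorphism $L_\bR/L\to J(X)$, and we recover $f$ by composing its dual with the Abel--Jacobi map. Thus $d$-lattices correspond bijectively to such maps $f$, up to isomorphism of the target.

Given $L$, choose a real symplectic basis in which $\alpha_1,\beta_1$ span $L_\bR$. The locus in $U$ where $L$ remains a $d$-lattice is
\begin{equation*}
U_L=\{\Omega_{12}=\cdots=\Omega_{1g}=0\},
\end{equation*}
and along it $\omega_1$ spans $f^*H^0(\omega_E)$. These loci form a locally finite collection, since a $d$-lattice has covolume $d$ for the Hodge metric. Let $V_L$ be the closure of the set of smooth curves in $U_L$.

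\begin{lem}\label{local_cycle}
The cycle $B_{g,d}=\frac{1}{(2g-2)!}\pi_*[\barH]$ restricts on $U$ to $\sum_L[V_L]$.
\end{lem}

\begin{proof}
On a smooth curve, the products $\omega_1\omega_2,\ldots,\omega_1\omega_g$ are linearly independent. By (P1), $U_L$ is smooth of dimension $2g-2$ at such a curve. Covers with fewer than $2g-2$ branch points depend on fewer than $2g-2$ parameters, so the simply branched covers are dense in $V_L$. Each has $(2g-2)!$ orderings of its branch points, and has no non-trivial automorphism that is the identity on the source.
\end{proof}

\subsection{Counting torsion points}\label{torsion}
The boundary divisors of $\barH$ have the same dimension as the base of $\rho$, and $C$ is very general. Hence only finitely many points of $\barH$ lie over $S_g$, and each is a general point of a boundary divisor $D$ with $k_D>0$. Consider one of them, and choose an integral basis as in (P2). By the Picard--Lefschetz formula, the monodromy around $D$ is
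\begin{equation}\label{monodromy}
v\mapsto v\pm k_D\langle v,\alpha_1\rangle\alpha_1.
\end{equation}
It preserves the lattice $L$ of the nearby covers. So either $L\perp\alpha_1$, in which case we say that the point has \emph{type $0$}, or $L$ contains a nonzero multiple of $\alpha_1$. In the second case, there is a unique expression
\begin{equation}\label{normal_form}
L=\bZ\,a\alpha_1+\bZ\,(b\beta_1+r\alpha_1+\gamma),\qquad ab=d,\quad 0\le r<a,\quad \gamma\in H_1(C,\bZ),
\end{equation}
and we say that the point has \emph{type $(a,b)$}.

\begin{lem}\label{count}
The points of type $(a,b)$ contribute $(g-1)\,a\,(b^{2g-2}-1)$ to $\int_{S_g}B_{g,d}$. If $g=3$, there are no points of type $0$. If $g=2$, the points of type $0$ contribute as much as all the others together.
\end{lem}

\begin{proof}
The period vector of $\alpha_1$ is $(1,0,\ldots,0)$. The subgroup \eqref{normal_form} is therefore a $d$-lattice exactly where
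\begin{equation}\label{torsion_eq}
b\,\Pi(\beta_1)+\Pi(\gamma)=0.
\end{equation}
We have $\gamma\notin bH_1(C,\bZ)$: otherwise the saturation of $L$ would be a 1-lattice, giving a degree 1 map from a smooth genus $g$ curve to a genus 1 curve.

By (P2), the $g-1$ equations \eqref{torsion_eq} define an analytic subspace $Z$ of $U$. Off the boundary, they are the equations of $U_L$, so $Z$ is smooth there. On $S_g$, they cut out locally the fiber of the difference map
\begin{equation*}
S_g\to J(C),\qquad (x,y)\mapsto x-y,
\end{equation*}
over a nonzero $b$-torsion point. This map is an isomorphism if $g=2$. If $g=3$, it is finite of degree 2 away from the origin, with fibers $\{(x,y),(\bar y,\bar x)\}$, where the bar is the hyperelliptic involution.

In particular, $Z$ meets the $(g-1)$-dimensional family $S_g\subset\Delta_0$ in isolated points. Near these points, $Z$ is thus a complete intersection with no component in $\Delta_0$, and its intersection multiplicity with $S_g$ is the local degree of the difference map. Each point of $S_g$ over one of the $b^{2g-2}-1$ nonzero $b$-torsion points satisfies \eqref{torsion_eq} for exactly one $\gamma$, and there are $a$ choices of $r$. This proves the first claim.

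If $L\perp\alpha_1$, then $L$ projects to a rank 2 subgroup of $H_1(C,\bZ)$, whose image under $\Pi$ lies in a complex line. This remains true in the limit, so $J(C)$ contains an elliptic curve. For $g=3$, this contradicts the generality of $C$.

For $g=2$, the map $L\mapsto L^\perp$ is an involution on the saturated $e$-lattices for each $e$, because the intersection form is unimodular. It preserves $U_L$ and exchanges the conditions $L\perp\alpha_1$ and $\alpha_1\in L$. As $L$ and $L^\perp$ have equally many subgroups of each index, the last claim follows.
\end{proof}

Summing over $ab=d$, we obtain in both genera:

\begin{prop}\label{S_number}
We have $\int_{S_g}B_{g,d}=2(d\sigma_{2g-3}-\sigma_1)$.\qed
\end{prop}

\subsection{The weighted count}\label{weights}

\begin{prop}\label{lambda_number}
We have
\begin{equation*}
\int_{\barM_2}\lambda^2B_{2,d}=\frac{\sigma_3-\sigma_1}{288},\qquad \int_{\barM_3}\lambda^4B_{3,d}=\frac{\sigma_5-\sigma_1}{8640}.
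\end{equation*}
\end{prop}

\begin{proof}
On $\barH$, write $\lambda_i$ for the Hodge classes of the source, and put $\lambda_E=\phi^*\lambda$. This class comes from $\barM_{1,1}$, so $\lambda_E^2=0$ and $12\lambda_E=\sum m_DD$. Pullback of differentials is injective for every admissible cover, so $\phi^*\bE$ is a line subbundle of $\pi^*\bE$. Hence
\begin{equation*}
0=c_g(\pi^*\bE\otimes\phi^*\bE^\vee)=\lambda_g-\lambda_{g-1}\lambda_E.
\end{equation*}
Combining this with Mumford's relations $\lambda^2=2\lambda_2$ and $\lambda_2^2=2\lambda\lambda_3$, we get $\lambda^{2g-2}=(2g-2)\lambda^{2g-3}\lambda_E$ in both genera. Thus
\begin{equation}\label{boundary_sum}
\int_{\barH}\lambda^{2g-2}=\frac{g-1}{6}\sum_Dm_D\int_D\lambda^{2g-3}.
\end{equation}

The monodromy around $D$ on $H^1(E,\bZ)\cong L$ is conjugate to $\left(\begin{smallmatrix}1&\pm m_D\\0&1\end{smallmatrix}\right)$. If $k_D=0$, the monodromy on the homology of the source is trivial, so $m_D=0$. At a point over $S_g$, comparison with \eqref{monodromy} and \eqref{normal_form} shows that $m_D/k_D=0$ in type $0$, and that $m_D/k_D=b/a$ in type $(a,b)$.

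Near $S_g$, the map $\iota$ is an \'etale double cover of $\Delta_0$. By \eqref{fiber_degree}, the points of $D$ therefore contribute $2N_gk_D\int_D\lambda^{2g-3}$ to $\int_{S_g}\pi_*[\barH]$. So the sum in \eqref{boundary_sum} is obtained by weighting these contributions by $m_D/k_D$ and dividing by $2N_g$. Lemma \ref{count} now gives
\begin{equation*}
\int_{\barM_g}\lambda^{2g-2}B_{g,d}=\frac{(g-1)^2}{12N_g}\sum_{ab=d}\frac ba\cdot a\,(b^{2g-2}-1)=\frac{(g-1)^2}{12N_g}(\sigma_{2g-1}-\sigma_1).\qedhere
\end{equation*}
\end{proof}

\section{The $d$-elliptic locus on $\barM_2$}\label{genus2}

\begin{proof}[Proof of Theorem \ref{thm_g2}]
The classes $\lambda,\delta_0$ have degrees $0,-2$ on $S_2$, and their products with $\lambda^2$ have degrees $1/2880,\,0$. Propositions \ref{S_number} and \ref{lambda_number} thus give
\begin{equation}\label{B2}
B_{2,d}=10(\sigma_3-\sigma_1)\lambda-(d-1)\sigma_1\delta_0.
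\end{equation}
Now substitute $10\lambda=\delta_0+2\delta_1$ and use $[\pi_{2/1,d}]=2B_{2,d}$.
\end{proof}

\section{The $d$-elliptic locus on $\barM_3$}\label{genus3}

No component of $B_{3,d}$ lies in the boundary, so $\xi^*B_{3,d}$ is an effective cycle of pure dimension 3. We write a curve in the image of $\xi$ as $X=C\cup T$, where $(C,p)\in\barM_{2,1}$ and $T$ is the tail attached at $p$.

\subsection{Classification of limits}

\begin{lem}\label{classification}
Let $X=C\cup T$ be a very general point of a component $W$ of $\xi^*B_{3,d}$. Then $X$ is of compact type. Any one-parameter family in $\cH_{3/1,d}$ whose sources tend to $X$ specializes to a degree $d$ map $f:X\to E$, with $E$ smooth of genus 1, of one of the following types.
\begin{enumerate}
\item[(I)] $C$ is smooth, and $f$ is non-constant on both $C$ and $T$.
\item[(II)] $C$ is smooth, $f$ contracts $T$, and $f|_C$ is ramified at $p$.
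\item[(III)] $X$ is a chain $T'\cup E'\cup T$ of three smooth genus 1 curves, and $f$ contracts only $E'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde X\to Y$ be the limiting admissible cover. Covers whose target has two or more nodes form a locus of dimension at most 2, so $Y$ has exactly one node. If $Y$ were irreducible, a generator of $H^0(\omega_Y)$ would pull back to a differential with nonzero residue at every node of $\widetilde X$. This is impossible at a separating node. So $Y=E\cup\bP^1$ with $E$ smooth, and contracting $\bP^1$ yields a map $f:X\to E$. We claim:

\smallskip
$(*)$ \emph{If $f$ contracts a subcurve $R$ meeting the rest of $X$ in a single node, then $f$ is non-constant and ramified on the other branch at that node.}
\smallskip

Indeed, the components of $R$ lie over $\bP^1$. Their neighbors in $\widetilde X$ lie over $E$, so they have positive genus, survive in $X$, and are not in $R$. Hence $R$ is a single smooth component containing only one node of $\widetilde X$. By stability it has positive genus, so $R\to\bP^1$ has degree at least 2. It is totally ramified at the node, and $(*)$ follows.

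If $f$ contracts $T$, then $(*)$ shows that the component through $p$ is a ramified cover of $E$. That component has genus 2, and we are in type (II).

Otherwise, $T$ is smooth and \'etale over $E$, so by $(*)$ the map $f$ does not contract $C$. Given $C$, this leaves countably many possibilities for $T$, so $W$ maps onto a divisor of $\barM_{2,1}$. If $C$ is smooth, we are in type (I). If not, then $(C,p)$ is very general in $\Delta_0$ or in $\Delta_1$. In the first case $C=E'/(x\sim y)$, and $f(x)=f(y)$ forces $x-y$ to be torsion, a contradiction. In the second case $C=T'\cup E'$, with $p\in E'$ and with $T',E'$ not isogenous. Then $f$ contracts exactly one of them, and by $(*)$ it is not $T'$. This is type (III).
\end{proof}

\subsection{Intersection multiplicities}
Let $t$ be the smoothing parameter of the node $C\cap T$. Locally, $\xi$ is the inclusion of $\{t=0\}$ in $U$.

\begin{lem}\label{transverse}
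Let $f:X\to E$ be any map of type (I), (II) or (III), and let $L$ be its lattice. In type (II), assume that the ramification at $p$ is simple. Then $V_L$ contains $X$, and is smooth there and transverse to $\{t=0\}$. Near $X$, the intersection is the locus where $L$ defines a map of the same type.
\end{lem}

\begin{proof}
Recall that $U_L=\{\Omega_{12}=\Omega_{13}=0\}$. In types (II) and (III), choose $\alpha_3,\beta_3$ on the contracted component. We apply (P1).

(I) The differential $\omega_1$ is nonzero on both components, so $\omega_1\omega_2$ and $\omega_1\omega_3$ are independent. Hence so are $d\Omega_{12}$, $d\Omega_{13}$ and $dt$, and $V_L=U_L$.

(II) The period $\Omega_{13}$ vanishes on $\{t=0\}$. Thus $\Omega_{13}=tG$, where $G|_{t=0}$ is a unit times $\omega_1(p)$. On $\{t=0\}$, the function $\Omega_{12}$ is independent of $p$ and has nonzero differential $\omega_1\omega_2$, while $G$ vanishes simply as $p$ moves. So $d\Omega_{12}$, $dG$ and $dt$ are independent, and $V_L=\{\Omega_{12}=G=0\}$.

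(III) Let $t'$ smooth the other node. The differential $\omega_1$ has no zeros on $T$ or $T'$, and $\omega_3$ has none on $E'$. Since $\Omega_{13}$ vanishes on $\{t=t'=0\}$, we get $d\Omega_{13}=\epsilon\,dt+\epsilon'\,dt'$ with $\epsilon\epsilon'\ne0$. On $\{t=t'=0\}$, the differential of $\Omega_{12}$ is $\omega_1\omega_2\neq0$. So $U_L$ is smooth and transverse to each of $\{t=0\}$ and $\{t'=0\}$, and $V_L=U_L$. The smooth threefold $U_L\cap\{t=0\}$ contains the threefold $\{t=t'=\Omega_{12}=0\}$, so they coincide.
\end{proof}

\begin{prop}\label{pushforwards}
Let $\pr_1:\barM_{2,1}\times\barM_{1,1}\to\barM_{2,1}$ be the projection. Then
\begin{align*}
\pr_{1*}\xi^*B_{3,d}&=\sum_{d_1+d_2=d}\sigma_1(d_2)\,u^*\bigl(B_{2,d_1}+\sigma_1(d_1)\delta_1\bigr),\\
(u\times\id)_*\xi^*B_{3,d}&=2\,B_{2,d}\times[\barM_{1,1}].
\end{align*}
\end{prop}

\begin{proof}
A general map of type (II) is simply ramified, by the proof of Lemma \ref{local_cycle}. So by Lemmas \ref{local_cycle}, \ref{classification} and \ref{transverse}, the cycle $\xi^*B_{3,d}$ is the sum of the closures of the three families of pairs $(X,f)$, with each $f$ counted once.

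The map $\pr_1$ contracts type (II), in which $T$ moves freely. In types (I) and (III), fix $(C,p)$ and the restriction $f|_C$, of degree $d_1$. To complete these data is to choose an isogeny $T\to(E,f(p))$ of degree $d_2=d-d_1$. Such isogenies have no automorphisms over $E$, and correspond to the $\sigma_1(d_2)$ subgroups of index $d_2$ in $H_1(E,\bZ)$. In type (I), the data $(C,p,f|_C)$ sweep out $u^*B_{2,d_1}$. In type (III), they cover $\Delta_1\subset\barM_{2,1}$ with degree $\sigma_1(d_1)$, the number of $d_1$-lattices on $T'$. This proves the first formula.

The map $u\times\id$ contracts types (I) and (III), in which $p$ moves freely. In type (II), the tail is arbitrary and $p$ is one of the two ramification points of $f|_C$. This proves the second.
\end{proof}

\subsection{The class of the admissible locus}

\begin{proof}[Proof of Theorem \ref{thm_g3}]
By \eqref{B2},
\begin{equation*}
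B_{2,d_1}+\sigma_1(d_1)\delta_1=\bigl(10\sigma_3(d_1)-5\sigma_1(d_1)\bigr)\lambda-\left(d_1-\tfrac12\right)\sigma_1(d_1)\delta_0.
\end{equation*}
Exchanging $d_1$ and $d_2$ shows that $\sum d_1\sigma_1(d_1)\sigma_1(d_2)=\frac d2c_1$. The first formula of Proposition \ref{pushforwards} therefore becomes
\begin{equation*}
\pr_{1*}\xi^*B_{3,d}=(10c_3-5c_1)\lambda-\tfrac12(d-1)c_1\delta_0.
\end{equation*}
Write
\begin{equation*}
\zeta=[\pi_{3/1,d}]=24B_{3,d}=x_1\lambda^2+x_2\lambda\delta_0+x_3\lambda\delta_1+x_4\delta_0^2+x_5\delta_0\delta_1+x_6\delta_1^2+x_7\kappa_2.
\end{equation*}
Then $\zeta_1=576\pr_{1*}\xi^*B_{3,d}$, and $u_*\zeta_0=48B_{2,d}$ by Proposition \ref{pushforwards}. Propositions \ref{S_number} and \ref{lambda_number} give $\int_{S_3}\zeta$ and $\int\lambda^4\zeta$. Reading Lemma \ref{table} column by column, and using \eqref{convolution} and \eqref{B2}, we find
\begin{align*}
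2x_1+12x_2-x_3&=504\sigma_5-(720d+960)\sigma_3+(1440d-264)\sigma_1,\\
x_2+24x_4-x_5&=-24(d-1)\bigl(5\sigma_3+(1-6d)\sigma_1\bigr),\\
x_3+12x_5-2x_6&=0,\\
-2x_3-13x_6+7x_7&=480(\sigma_3-\sigma_1),\\
-2x_5+\tfrac32x_6-\tfrac12x_7&=-48(d-1)\sigma_1,\\
16x_4-2x_6+2x_7&=48(d\sigma_3-\sigma_1),\\
2x_1-21x_6+41x_7&=504(\sigma_5-\sigma_1).
\end{align*}
The last six equations express the other unknowns in terms of $x_5$:
\begin{align*}
x_6&=x_5+120\sigma_3+(48-168d)\sigma_1,\\
x_7&=-x_5+360\sigma_3+(48-408d)\sigma_1,\\
x_3&=-10x_5+240\sigma_3+(96-336d)\sigma_1,\\
x_4&=\tfrac14x_5+(3d-30)\sigma_3+(30d-3)\sigma_1,\\
x_1&=31x_5+252\sigma_5-6120\sigma_3+(6600d-732)\sigma_1,\\
x_2&=-5x_5+(840-192d)\sigma_3+(144d^2-888d+96)\sigma_1.
\end{align*}
After these substitutions, $x_5$ has coefficient 12 in the first equation, which gives
\begin{equation*}
x_5=(132d+120)\sigma_3+(-144d^2-120d+12)\sigma_1.
\end{equation*}
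Substituting back yields the seven coefficients of Theorem \ref{thm_g3}. By \S\ref{qmod}, this also completes the proof of Theorem \ref{thm_qmod}.
\end{proof}

\end{document}
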